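\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ave}{\operatorname{Ave}}
\newenvironment{result}[1]
 {\par\bigskip\noindent{\bf #1.}\ \ \it}{\par\medskip}
\newenvironment{pf}[1][Proof]
 {\par\medskip\noindent{\it #1.}\ \ }{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf The linear isomorphism type of\\[4pt] uniform Roe algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.2in}
\begin{center}
\bf ABSTRACT
\end{center}

The uniform Roe algebras of all countably infinite exact groups are shown to
be completely isomorphic as operator spaces. More generally, the uniform Roe
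algebra of a metric space of bounded geometry is isomorphic as a Banach space
to that of the integers exactly when it is nuclear and not of Type I. The
isomorphisms preserve finite propagation, and they are also obtained for Roe
algebras and for band-dominated operators on $\ell^p$, $1<p<\infty$. The
spaces whose uniform Roe algebra is of Type I are characterised, which answers
a question of Ravnanger.

\vspace{.4in}

The uniform Roe algebra $C^*_u(X)$ of a metric space $X$ of bounded geometry
is the norm closure of the operators on $\ell^2(X)$ whose matrices are
supported within a bounded distance of the diagonal. As a C*-algebra it
determines $X$ up to coarse equivalence. This was proved by \v Spakula and
Willett \cite{SW} for spaces with Yu's property A, and by Baudier, Braga,
Farah, Khukhro, Vignati and Willett \cite{BBFKVW} in general. It is now known
that the equivalence can be taken to be bijective \cite{Vig,Zha}. On the other
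hand Braga \cite{Bra} has constructed a pair of spaces which are not coarsely
equivalent but whose uniform Roe algebras are isomorphic as ordered Banach
spaces. This raises the problem of how much geometry the linear structure does
retain. As far as we know it has not been decided, for example, whether the
algebras of $\ZZ$, $\ZZ^2$ and the free group $\mathbb F_2$ are isomorphic as
Banach spaces.

For separable nuclear C*-algebras there is a definitive result of this kind.
Following Arazy's theorem for matroid algebras \cite{Ara}, Power \cite{Pow}
proved that the AF algebras which are not of Type I form one isomorphism
class. Kirchberg \cite{Kir} proved that every separable nuclear C*-algebra
which is not of Type I is completely isomorphic to the CAR algebra.
Separability cannot be replaced here by equality of densities, as one sees by
adding $\ell^\infty$ or $c_0(\mathbb R)$ to the CAR algebra as a direct
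summand. The uniform Roe algebra of an infinite space is never separable.

We show that the analogue of Kirchberg's theorem holds nevertheless, together
with its converse. The algebra $C^*_u(X)$ is isomorphic as a Banach space to
$C^*_u(\ZZ)$ if and only if it is nuclear and not of Type I, and it is then
completely isomorphic to $C^*_u(\ZZ)$, with a universal constant. In
geometric terms the condition is that $X$ has property A and contains a coarse
copy of the Cantor macro-cube. Thus the algebras
$\ell^\infty(\Gamma)\rtimes_r\Gamma$, for countably infinite exact groups
$\Gamma$, are all the same operator space. Dimension, growth and amenability
are lost. The same construction identifies the Roe algebras, the uniform Roe
coronas, and the algebras of band-dominated operators on $\ell^p$ for each
$1<p<\infty$. We also prove that $C^*_u(X)$ is of Type I exactly when $X$ does
not contain the macro-cube. This settles the problem, raised by Ravnanger
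\cite{Rav}, of determining the subsets of a group which generate Type I ideals
in its uniform Roe algebra.

The outline of the isomorphism proof is that of Arazy and Power. An algebra
and a fixed model are embedded in each other as complemented subspaces, by
means of compressions, and the decomposition method of Pe\l czy\'nski
\cite{Pel} is applied. The main difficulty is to embed the algebra of a
property A space in that of an ultrametric space, since no partition into
bounded sets respects the short range entries of all operators. We use a
sequence of random partitions, one for each scale, and compress to each
partition only the entries of the appropriate range. The resulting series is
summed by means of martingale differences. No lifting theorem or complete
positivity is involved, and for this reason the argument is valid on $\ell^p$.

\section{Spaces which contain the macro-cube}

By a {\em space} we mean a nonempty metric space $X$ for which
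$N(R)=\sup_x|B(x,R)|$ is finite for every $R$. Balls are closed. An
{\em embedding} $f:X\to Y$ is an injective map such that for each $R$ there is
an $S$ with
\[
d(x,x')\le R\Rightarrow d(f(x),f(x'))\le S,\qquad
d(f(x),f(x'))\le R\Rightarrow d(x,x')\le S .
\]
The {\em macro-cube} $M$ is the set of finite subsets of $\NN=\{1,2,\dots\}$,
with $d(a,b)=\max(a\triangle b)$ for $a\ne b$. We say that $X$ {\em contains
the macro-cube} if there is an embedding $M\to X$.

Every countably infinite group, with a proper left invariant metric, contains
the macro-cube. Indeed, choose $g_k$ with $|g_k|>k+2\sum_{j<k}|g_j|$ and let
$f(a)$ be the product of the $g_k$, $k\in a$, in decreasing order of $k$. If
$d(a,b)=k\ge1$ then $k<d(f(a),f(b))\le|g_k|+2\sum_{j<k}|g_j|$. We shall see in
Section 2 that every space of positive asymptotic dimension also contains the
macro-cube.

A space has {\em property A} \cite{Yu} if for all $R,\varepsilon>0$ there are
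a number $r$ and finite nonempty sets $F_x\subseteq B(x,r)\times\NN$ such that
$|F_x\triangle F_{x'}|\le\varepsilon|F_x\cap F_{x'}|$ whenever
$d(x,x')\le R$. This holds if and only if $C^*_u(X)$ is nuclear
\cite[Theorem 5.3]{STY}. For a countable group it is equivalent to exactness
(see \cite[Chapter 5]{BO}).

Fix $1<p<\infty$ and let $q$ be the conjugate exponent. Let $E=\ell^p(I)$,
where $I$ is a nonempty finite or countable set, and write $\cB_X$ for the
space of bounded operators on $\ell^p(X;E)$. An operator $T$ has matrix
entries $T(x,x')$, which are operators on $E$. It has {\em propagation} at
most $R$ if these vanish for $d(x,x')>R$. For a scalar function $m$ on
$X\times X$ the Schur product $m\circ T$ has entries $m(x,x')T(x,x')$. By the
Schur test, a matrix of propagation at most $R$, with entries acting on any
Banach space, satisfies
\begin{equation}\label{schur}
\|T\|\le N(R)\sup_{x,x'}\|T(x,x')\| .
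\end{equation}

When $E=\CC$ the closure of the operators of finite propagation is the
$\ell^p$ {\em uniform Roe algebra} $B^p_u(X)$. It contains the compact
operators, which form the closure of the finitely supported matrices, and the
quotient is the {\em corona}. When $E=\ell^p$ the closure of the operators of
finite propagation with compact entries is the $\ell^p$ {\em Roe algebra}. For
$p=2$ these are the usual C*-algebras.

All of these spaces can be handled at once. We regard $\cB_X$ as a space of
arrays indexed by $X\times X$, and give the index $i=(x,x')$ the length
$|i|=d(x,x')$. The space $\ell^\infty(\cB_X)$ of bounded sequences is indexed
by $\NN\times X\times X$, with $|(k,x,x')|=k+d(x,x')$. A direct sum of two
such spaces has the maximum norm and is indexed by the disjoint union. A
linear map $\Theta$ between spaces of these kinds is {\em controlled} if
$(\Theta T)_j=\sum_i\theta_{ji}T_i$ for a scalar matrix $(\theta_{ji})$,
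independent of $E$, such that
\begin{itemize}
\item each row and each column has finitely many nonzero entries;
\item for each $R$ there is an $S$ with $\theta_{ji}=0$ whenever $|i|\le R$
and $|j|>S$;
\item the norm of $\Theta$ is bounded independently of $E$.
\end{itemize}
We write $\|\Theta\|$ for the supremum of these norms. Sums and compositions
of controlled maps are controlled. A controlled map $\cB_X\to\cB_Y$ preserves
finite propagation, finite support, and compactness of the entries. If $p=2$
it is completely bounded, with cb norm at most $\|\Theta\|$, as one sees on
replacing $E$ by $E\otimes\CC^n$.

Write $Z_1\prec Z_2$ if there are controlled maps $J:Z_1\to Z_2$ and
$Q:Z_2\to Z_1$ with $QJ=\id$. This relation is transitive, and
$\cB_X\prec\cB_Y$ implies $\ell^\infty(\cB_X)\prec\ell^\infty(\cB_Y)$. Part
(ii) of the first lemma is a known universality property of $M$ \cite{DZ}.

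\begin{result}{Lemma 1.1}
(i) If $X$ embeds in $Y$ then $\cB_X\prec\cB_Y$.

(ii) Every space with an integer valued ultrametric embeds in $M$.

(iii) $\ell^\infty(\cB_M)\prec\cB_M$.

\noindent The maps in (i) and (iii) can be taken to be contractions.
\end{result}

\begin{pf}
For (i) use extension by zero and compression.

For (ii) let $Y$ be such a space and fix $y^*\in Y$. Divide $\NN$ into
consecutive nonempty finite intervals $I_0,I_1,\dots$ such that no ball of
radius $n+1$ has more than $2^{|I_n|}$ points. Within each ball of radius
$n+1$ label the balls of radius $n$ by distinct subsets of $I_n$, giving the
label $\emptyset$ to $B(y^*,n)$. Let $f(y)$ be the union of the labels of
$B(y,n)$, $n\ge0$. This is a finite set. If $d(y,y')=n+1$ then
$d(f(y),f(y'))\in I_n$, and so $f$ is an embedding.

For (iii) put $f_k(a)=\{2i:i\in a\}\cup\{2k-1\}$. The maps $f_k:M\to M$ are
injective, their ranges are disjoint, and
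\[
d(f_k(a),f_{k+1}(b))=\max\{2d(a,b),\,2k+1\}.
\]
Let $J((T_k))$ have the entry $T_k(a,b)$ in position $(f_k(a),f_{k+1}(b))$,
and zeros elsewhere. The blocks occupy disjoint sets of rows and disjoint sets
of columns, so $J$ is isometric. The map $Q$ which reads off these blocks is a
contractive left inverse. The displayed formula shows that both maps are
controlled.
\end{pf}

The description of property A by random partitions is also known (compare
\cite{Ele}). We need a version with a base point $o\in X$. The proof uses
Broder's device of random minima \cite{Bro}.

\begin{result}{Lemma 1.2}
Let $X$ have property A and let $R,\varepsilon>0$. There are a number $r$ and
random variables $c(x)$, $x\in X$, on one probability space, such that
$c(x)\in B(x,r)$,
\[
\Pr\{c(x)\ne c(x')\}\le\varepsilon\quad\mbox{if }d(x,x')\le R,
\]
and $c(x)=o$ if $d(x,o)\le R$.
\end{result}

\begin{pf}
Take sets $F_x\subseteq B(x,r_0)\times\NN$ as in the definition. Give the
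points of $X\times\NN$ independent labels, uniformly distributed in $[0,1]$,
and let $c_0(x)$ be the first coordinate of the point of $F_x$ with least
label. Then $c_0(x)=c_0(x')$ unless the least label in $F_x\cup F_{x'}$ occurs
in $F_x\triangle F_{x'}$. If $d(x,x')\le R$ this has probability at most
$\varepsilon$. Put $c(x)=o$ when $c_0(x)\in B(o,R+r_0)$, and $c(x)=c_0(x)$
otherwise. The conclusions hold with $r=R+2r_0$.
\end{pf}

We now fix a space $X$ with property A and set up the main construction. Let
$R_1=1$. Given $R_n$, define $\varepsilon_n$ by
\begin{equation}\label{eps}
N(R_n)\,\varepsilon_n^{1/\max(p,q)}=2^{-n-4}.
\end{equation}
Apply Lemma 1.2 to $R_n$ and $\varepsilon_n$, obtaining $r_n$ and random
variables $c_n(x)$ on a probability space $\Omega_n$. Then put
$R_{n+1}=\max\{2r_n,R_n+1\}$. Let $\Omega=\prod_n\Omega_n$, with the product
measure, and regard $c_n(x)=c_n(x,\omega)$ as a function on $\Omega$ which
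depends only on $\omega_n$. For each $x$ we have $c_n(x)=o$ for all large $n$.

Define kernels on $X\times X$, for $n\ge1$, by
\[
\varphi_n(x,x')=\Pr\{c_n(x)=c_n(x')\},\qquad
\sigma_n(x,x')=\begin{cases}1&\mbox{if }d(x,x')\le R_n,\\
\varphi_n(x,x')&\mbox{otherwise,}\end{cases}
\]
and put $\sigma_0=0$ and $\tau_n=\sigma_n-\sigma_{n-1}$. Both $\sigma_n$ and
$\tau_n$ are bounded by $1$ in modulus and vanish at distances greater than
$R_{n+1}$. For $n\ge2$ the kernel $\tau_n$ also vanishes at distances at most
$R_{n-1}$. The sum $\sum_n\tau_n$ is finite at each point and is equal to $1$.
The operator $\varphi_n\circ T$ is an average of block diagonal compressions
of $T$. From this, (\ref{schur}) and (\ref{eps}) we obtain
\begin{equation}\label{sigma}
\|\varphi_n\circ T\|\le\|T\|,\qquad
\|\sigma_n\circ T-\varphi_n\circ T\|\le2^{-n-4}\|T\| .
\end{equation}

Let
\[
\cH=L^p(\Omega;\ell^p(X;E))=\ell^p(X;L^p(\Omega;E)).
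\]
Let $P_n$ be the conditional expectation on $\cH$ which integrates out
$\omega_1,\dots,\omega_n$, and put $\Delta_n=P_n-P_{n+1}$. By Burkholder's
inequality \cite{Bur} there is a constant $b_p$, with $b_2=1$, such that
\begin{equation}\label{burk}
\Big\|\sum_n s_n\Delta_n\Big\|\le b_p
\end{equation}
for all finite sums with signs $s_n=\pm1$. The scalar inequality suffices
here, since $\cH$ is an $\ell^p$ sum of copies of $L^p(\Omega)$.

Consider the events
\[
G_n(x,x')=\{c_k(x)=c_k(x')\mbox{ for all }k>n\}.
\]
For $S\in\cB_X$ let $C_n(S)$ be the operator on $\cH$ whose $(x,x')$ entry is
$1_{G_n(x,x')}S(x,x')$. For each $\omega$ this is the block diagonal
compression of $S$ for a partition of $X$, so $\|C_n(S)\|\le\|S\|$. The
partition does not depend on $\omega_1,\dots,\omega_n$, so $C_n(S)$ commutes
with $P_1,\dots,P_n$.

The following estimate is the heart of the proof. Its last step is the
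standard randomisation argument for operator valued multipliers
(see \cite{CPSW}).

\begin{result}{Lemma 1.3}
For $T\in\cB_X$ and $m\ge1$ the operator
\[
L_m(T)=\sum_{n=1}^mP_nC_n(\tau_n\circ T)
\]
has norm at most $(b_p^2+3)\|T\|$.
\end{result}

\begin{pf}
Assume that $\|T\|=1$ and write $S_n=\sigma_n\circ T$. Summation by parts
gives
\begin{equation}\label{abel}
L_m(T)=P_mC_m(S_m)+\sum_{n<m}\big(P_nC_n(S_n)-P_{n+1}C_{n+1}(S_n)\big).
\end{equation}
The first term has norm at most $2$, by (\ref{sigma}).

Fix $n$ and put $K=C_n(S_n)$, $K'=C_{n+1}(S_n)$ and $D=K'-K$. The $(x,x')$
entry of $D$ is
\[
1_B\,1_{G_{n+1}(x,x')}\,S_n(x,x'),\qquad B=\{c_{n+1}(x)\ne c_{n+1}(x')\}.
\]
It vanishes unless $d(x,x')\le R_{n+1}$, and in that case
$\Pr(B)\le\varepsilon_{n+1}$. The event $B$ depends only on $\omega_{n+1}$.
Hence on $L^p(\Omega;E)$ we have $\|1_BP_{n+1}\|\le\Pr(B)^{1/p}$, by
independence, and $\|P_{n+1}1_B\|\le\Pr(B)^{1/q}$, by H\"older's inequality.
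Thus (\ref{schur}) and (\ref{eps}) give
\[
\|DP_{n+1}\|\le2^{-n-5},\qquad\|P_{n+1}D\|\le2^{-n-5}.
\]
Since $K$ commutes with $P_n=\Delta_n+P_{n+1}$,
\[
P_nK=\Delta_nK\Delta_n+P_{n+1}KP_n+\Delta_nKP_{n+1}.
\]
Substitute $K=K'-D$ in the last two terms. As $K'$ commutes with both $P_n$
and $P_{n+1}$, the result is
\[
P_nK-P_{n+1}K'=\Delta_nK\Delta_n-P_{n+1}DP_n-\Delta_nDP_{n+1}.
\]
Using $\|\Delta_n\|\le2$ and (\ref{sigma}), we see that the $n$th summand in
(\ref{abel}) differs from $\Delta_nC_n(\varphi_n\circ T)\Delta_n$ by at most
$11\cdot2^{-n-5}$ in norm. These errors add up to less than $1$. It remains to
prove that
\begin{equation}\label{diag}
\Big\|\sum_{n<m}\Delta_nC_n(\varphi_n\circ T)\Delta_n\Big\|\le b_p^2 .
\end{equation}

Let $\eta$ be a family of independent symmetric random signs, indexed by the
countable set of sequences in $X$ which are eventually equal to $o$. Let
$\omega'$ be a random point of $\Omega$, independent of $\eta$, and put
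\[
u_n(x,\omega)=\eta\big(c_n(x,\omega'),\,c_{n+1}(x,\omega),\,
c_{n+2}(x,\omega),\dots\big).
\]
The mean of $u_n(x,\omega)u_n(x',\omega)$ over $(\eta,\omega')$ is
$\varphi_n(x,x')1_{G_n(x,x')}(\omega)$. Let $U_n$ be multiplication by $u_n$
on $\cH$, and let $T$ act on $\cH$ pointwise in $\omega$. Comparing entries,
we find that $C_n(\varphi_n\circ T)$ is the mean of $U_nTU_n$ in the weak
operator sense. It is therefore enough to bound
$\sum_{n<m}\Delta_nU_nTU_n\Delta_n$ for fixed $(\eta,\omega')$.

Write $\Ave$ for the average over all signs $s_1,\dots,s_{m-1}$. For any
$h_n\in\cH$,
\begin{equation}\label{signs}
\Ave\Big\|\sum_ns_nU_nh_n\Big\|^p=\Ave\Big\|\sum_ns_nh_n\Big\|^p,
\end{equation}
because at each point $(x,\omega)$ the numbers $u_n(x,\omega)$ only permute
the choices of signs. Let $f\in\cH$ and $g_n=U_nTU_n\Delta_nf$. Then
\[
\sum_n\Delta_ng_n=\Ave\Big(\sum_ns_n\Delta_n\Big)\Big(\sum_ks_kg_k\Big).
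\]
Apply in turn (\ref{burk}), (\ref{signs}), the bound $\|T\|=1$, (\ref{signs})
and (\ref{burk}). This gives
\[
\Big\|\sum_n\Delta_ng_n\Big\|^p\le b_p^p\,\Ave\Big\|\sum_ks_kg_k\Big\|^p
\le b_p^p\,\Ave\Big\|\sum_ks_k\Delta_kf\Big\|^p\le b_p^{2p}\|f\|^p,
\]
and (\ref{diag}) follows.
\end{pf}

\begin{result}{Lemma 1.4}
If $X$ has property A then there are controlled maps $\alpha:\cB_X\to\cB_M$
and $\beta:\cB_M\to\cB_X$ with $\beta\alpha=\id$, $\|\alpha\|\le b_p^2+3$ and
$\|\beta\|\le2$.
\end{result}

\begin{pf}
By Lemma 1.1 it is enough to construct such maps with a space $Y$, having an
integer valued ultrametric, in place of $M$. For $x\in X$ the random sequence
\[
\kappa(x,\omega)=(x,c_1(x,\omega),c_2(x,\omega),\dots)
\]
takes only finitely many values. Let $Y$ be the set of sequences
$y=(y_0,y_1,\dots)$ for which the event
$\Omega_y=\{\omega:\kappa(y_0,\omega)=y\}$ has positive probability, and call
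this probability $w(y)$. The map $y\mapsto y_0$ has finite fibres. For each
$x$ the events $\Omega_y$ with $y_0=x$ partition $\Omega$, up to a null set.
Since every $y\in Y$ is eventually equal to $o$, the formula
\[
d(y,y')=\min\{n\ge0:\ y_k=y'_k\mbox{ for all }k\ge n\}
\]
defines an ultrametric. If $d(y,y')\le n$, where $n\ge1$, then
$y'_0\in B(y_n,r_n)$, and $y'_k\in B(y'_0,r_k)$ for $1\le k<n$. So balls of
radius $n$ have at most $N(r_1)\cdots N(r_n)$ points, and $Y$ is a space.

Define an isometry $V:\ell^p(Y;E)\to\cH$ and a contraction
$V':\cH\to\ell^p(Y;E)$ by
\[
(V\xi)(y_0,\omega)=w(y)^{-1/p}\xi(y)\quad(\omega\in\Omega_y),\qquad
(V'f)(y)=w(y)^{-1/q}\int_{\Omega_y}f(y_0,\omega)\,d\omega .
\]
The $(y,y')$ entry of $V'P_nC_n(\tau_n\circ T)V$ is $a_n(y,y')T(y_0,y_0')$,
where
\[
a_n(y,y')=\tau_n(y_0,y'_0)\,w(y)^{-1/q}w(y')^{-1/p}
\int_{\Omega_y}P_n\big(1_{G_n(y_0,y_0')}1_{\Omega_{y'}}\big)\,d\omega .
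\]
The integrand vanishes unless $c_k(y_0)=c_k(y'_0)=y'_k$ for all $k>n$, because
these conditions do not involve $\omega_1,\dots,\omega_n$. On $\Omega_y$ we
have $c_k(y_0)=y_k$. Therefore $a_n(y,y')=0$ unless $d(y,y')\le n+1$.

If $d(y_0,y_0')\le R_m$ then $a_n(y,y')=0$ for $n>m$. So $a=\sum_na_n$ is a
finite sum at each point, and
\begin{equation}\label{ctrl}
a(y,y')=0\quad\mbox{if }d(y_0,y_0')\le R_m\mbox{ and }d(y,y')>m+1.
\end{equation}
Define
\[
\alpha(T)(y,y')=a(y,y')\,T(y_0,y'_0).
\]
Each finite submatrix of $\alpha(T)$ is a submatrix of $V'L_m(T)V$ for all
large $m$. Thus $\|\alpha\|\le b_p^2+3$, by Lemma 1.3. The map $\alpha$ is
controlled, by (\ref{ctrl}) and the finiteness of the fibres.

For the left inverse, define contractions $W:\ell^p(X;E)\to\ell^p(Y;E)$ and
$W':\ell^p(Y;E)\to\ell^p(X;E)$ by
\[
(W\xi)(y)=w(y)^{1/p}\xi(y_0),\qquad
(W'\zeta)(x)=\sum_{y_0=x}w(y)^{1/q}\zeta(y),
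\]
and put $\beta_0(S)=W'SW$. This contraction is controlled, because the fibres
are finite and because $d(y,y')\le n$ implies $d(y_0,y'_0)\le2r_n$ for
$n\ge1$. The map $VW$ includes $\ell^p(X;E)$ in $\cH$ as the constant
functions, and $W'V'$ is integration over $\Omega$. Consequently
\[
\beta_0\alpha(T)=\theta\circ T,\qquad
\theta(x,x')=\sum_n\tau_n(x,x')\Pr(G_n(x,x')).
\]
Now $1-\theta=\sum_n\tau_n\,(1-\Pr(G_n))$. The $n$th term vanishes at
distances greater than $R_{n+1}$, and elsewhere its modulus is at most
$\sum_{k>n}\varepsilon_k$. By (\ref{schur}) and (\ref{eps}) its norm as a
Schur multiplier is at most $2^{-n-4}$. So $1-\theta$ has multiplier norm at
most $1/16$, and by the Neumann series $1/\theta$ is a multiplier of norm less
than $2$. The map $\beta(S)=(1/\theta)\circ\beta_0(S)$ has the required
properties.
\end{pf}

\begin{result}{Theorem 1.5}
Let $X$ and $X'$ be spaces which have property A and contain the macro-cube,
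and let $1<p<\infty$. Then there is a controlled bijection
$\Theta:\cB_X\to\cB_{X'}$ with controlled inverse. The norms of $\Theta$ and
$\Theta^{-1}$ are bounded by a constant which depends only on $p$.
\end{result}

\begin{pf}
It suffices to compare each space with $M$. Lemmas 1.1 and 1.4 give
\[
\ell^\infty(\cB_X)\prec\ell^\infty(\cB_M)\prec\cB_M,\qquad
\ell^\infty(\cB_M)\prec\cB_M\prec\cB_X,
\]
with norms bounded in terms of $p$.

Suppose in general that $\ell^\infty(\cB_Y)\prec\cB_Z$, by means of maps $J$
and $Q$, and write $QS=(Q_1S,Q_2S,\dots)$. Then
\[
(S,T)\longmapsto S-JQS+J(T,Q_1S,Q_2S,\dots)
\]
is a bijection $\cB_Z\oplus\cB_Y\to\cB_Z$, with inverse
\[
S\longmapsto\big(S-JQS+J(Q_2S,Q_3S,\dots),\ Q_1S\big).
\]
Both maps are controlled, since the shifts change the length of an index by
$1$, and their norms are bounded in terms of $\|J\|$ and $\|Q\|$. Applying
this twice, we see that $\cB_X$ and $\cB_M$ are each isomorphic to
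$\cB_X\oplus\cB_M$ in the required way.
\end{pf}

The properties of controlled maps noted earlier apply to both $\Theta$ and
$\Theta^{-1}$. This yields

\begin{result}{Corollary 1.6}
Let $X$ and $X'$ be as in Theorem 1.5. For instance, they may be any two
countably infinite exact groups. Then $B^p_u(X)$ and $B^p_u(X')$ are
isomorphic as Banach spaces, by an isomorphism which preserves the operators
of finite propagation and the compact operators in both directions. Their
coronas are isomorphic, and so are the $\ell^p$ Roe algebras of $X$ and $X'$.
For $p=2$ all of these are complete isomorphisms, with a universal bound.
\end{result}

\section{Type I algebras and the converse}

For $p=2$ both of the geometric hypotheses in Theorem 1.5 can be read off from
the Banach space $C^*_u(X)$. We shall prove the following.

\begin{result}{Theorem 2.1}
For a space $X$ the following are equivalent.

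(i) $X$ has property A and contains the macro-cube.

(ii) $C^*_u(X)$ is nuclear and is not of Type I.

(iii) $C^*_u(X)$ is completely isomorphic to $C^*_u(\ZZ)$.

(iv) $C^*_u(X)$ is isomorphic to $C^*_u(\ZZ)$ as a Banach space.
\end{result}

The role of the macro-cube is explained by the next theorem, in which property
A is not assumed. Recall that a C*-algebra is of Type I when its bidual is a
Type I von Neumann algebra.

\begin{result}{Theorem 2.2}
For a space $X$ and $1<p<\infty$ the following are equivalent.

(i) $X$ does not contain the macro-cube.

(ii) $C^*_u(X)$ is of Type I.

(iii) For every bounded operator $u$ from $B^p_u(X)$ to a separable Banach
space, the adjoint $u^*$ has separable range.
\end{result}

Condition (iii) is invariant under isomorphism. So, for each $p$, a space $X$
with property A has $B^p_u(X)$ isomorphic to $B^p_u(\ZZ)$ if and only if it
contains the macro-cube.

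Write $\chi_A$ for the projection associated with a subset $A$. For subsets of
an exact group $\Gamma$, Ravnanger \cite{Rav} gave conditions under which the
ideal of $C^*_u(\Gamma)$ generated by $\chi_A$ is of Type I, and conditions
under which it contains a UHF algebra, and asked for a characterisation. This
ideal is Morita equivalent to its full corner
$\chi_AC^*_u(\Gamma)\chi_A=C^*_u(A)$. So Theorem 2.2 gives

\begin{result}{Corollary 2.3}
Let $A$ be a nonempty subset of a countable group $\Gamma$. The ideal of
$C^*_u(\Gamma)$ generated by $\chi_A$ is of Type I if and only if $A$ does not
contain the macro-cube.
\end{result}

Copies of the macro-cube will be produced by repeated doubling, in the manner
of Glimm \cite{Gli}. For $A\subseteq X$ and $s>0$ put
\[
A^{(s)}=\{x\in A:\ 0<d(x,x')\le s\mbox{ for some }x'\in A\}.
\]
Let $M_n\subseteq M$ consist of the subsets of $\{1,\dots,n\}$.

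\begin{result}{Lemma 2.4}
Suppose that $\cL$ is a family of subsets of a space $X$ such that

(a) $X\in\cL$ and $\emptyset\notin\cL$;

(b) if a member of $\cL$ is a disjoint union of two sets then one of them is
in $\cL$;

(c) if $A\in\cL$ then $A^{(s)}\in\cL$ for some $s$.

\noindent Then $X$ contains the macro-cube.
\end{result}

\begin{pf}
By (a) and (c) no singleton is in $\cL$, so by (b) all members are infinite.
We choose members $X=A_0\supseteq A_1\supseteq\cdots$, numbers $\rho_k$ and
maps $t_k:A_k\to A_{k-1}$ such that, with $h_k=\rho_1+\dots+\rho_k$ and
$h_0=0$,
\[
k+2h_{k-1}<d(x,t_kx)\le\rho_k\qquad(x\in A_k).
\]
Given $A_{k-1}$, use bounded geometry to partition it into finitely many sets
in each of which distinct points are more than $k+2h_{k-1}$ apart. One of
these, say $A$, is in $\cL$. Choose $\rho_k$ such that $A_k=A^{(\rho_k)}$ is
in $\cL$. For $x\in A_k$ let $t_kx$ be another point of $A$ within distance
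$\rho_k$ of $x$.

For $x\in A_n$ and $a\in M_n$ let $x_a$ be obtained from $x$ by applying the
maps $t_k$, $k\in a$, in decreasing order of $k$. Then $x_a\in B(x,h_n)$. If
$d(a,b)=k\ge1$ then $x_a$ and $x_b$ lie within $h_{k-1}$ of two points of the
form $z$ and $t_kz$, in some order. Hence
\begin{equation}\label{cube}
k<d(x_a,x_b)\le2h_k .
\end{equation}

Define $f(\emptyset)$ arbitrarily. Suppose that $f$ has been defined on
$M_{n-1}$. Since $A_n$ is infinite, we can choose $x\in A_n$ such that
$B(x,h_n)$ is at distance more than $n$ from $f(M_{n-1})$. Put $f(a)=x_a$ for
$a\in M_n\setminus M_{n-1}$.

Let $d(a,b)=k\ge1$. If $a$ and $b$ lie in the same set $M_n\setminus M_{n-1}$
then (\ref{cube}) applies to $f(a)$ and $f(b)$. Otherwise one of them is in
$M_k\setminus M_{k-1}$ and the other is in $M_{k-1}$. In this case too
$d(f(a),f(b))>k$, and there are only finitely many such pairs for each $k$.
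Thus $f$ is an embedding.
\end{pf}

Recall that a space has asymptotic dimension zero if and only if, for each
$s$, the components for the relation $d(x,x')\le s$ have uniformly bounded
diameters. If $X$ has positive asymptotic dimension then its subsets of
positive asymptotic dimension form a family as in the lemma. Indeed, (b) is
the finite union theorem \cite{BD}, and (c) holds because the $s$-components
of $A$ with more than one point lie in $A^{(s)}$. So every space of positive
asymptotic dimension contains the macro-cube.

\begin{pf}[The proof of Theorem 2.2]
Suppose first that $X$ contains the macro-cube. We show that (ii) and (iii)
fail. Since $B^p_u(M)$ is a corner of $B^p_u(X)$, and subalgebras of Type I
algebras are of Type I, we may assume that $X=M$. Now $M$ is the product of
$M_n$ and the set of finite subsets of $\{n+1,n+2,\dots\}$. The corresponding
algebras $B(\ell^2(M_n))\otimes1$ lie in $C^*_u(M)$ and generate the CAR
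algebra. So (ii) fails.

Regard $M$ as a group under symmetric difference. Its dual group $\widehat M$
is a Cantor space. Fix a free ultrafilter $\mathcal U$ on $\NN$, and for
$T\in B^p_u(M)$ and $\gamma\in\widehat M$ put
\[
(uT)(\gamma)=\lim_{n\to\mathcal U}2^{-n}
\sum_{a,b\in M_n}\gamma(a)\gamma(b)T(a,b).
\]
Then $|(uT)(\gamma)|\le\|T\|$. If $T$ has propagation at most $m$ then
$(uT)(\gamma)$ depends only on the restriction of $\gamma$ to $M_m$. So $u$ is
a contraction into $C(\widehat M)$. It sends the operator of translation by
$g$ to the function $\gamma\mapsto\gamma(g)$. Hence the images under $u^*$ of
the point masses are at mutual distance $2$, and (iii) fails.

For the rest of the proof assume (i). We first prove (ii). Let $\cA=C^*_u(X)$
and suppose that the central projection $z\in\cA^{**}$ complementary to the
Type I summand is nonzero. The family $\cL=\{A:z\chi_A\ne0\}$ satisfies (a)
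and (b). Suppose that $z\chi_{A^{(s)}}=0$ for all $s$. If $T$ has propagation
at most $s$ then the off-diagonal part of $\chi_AT\chi_A$ is supported on
$A^{(s)}\times A^{(s)}$, so it is annihilated by $z$. By density
$z\chi_A\cA^{**}\chi_A$ is commutative. Since $z\cA^{**}$ has no nonzero
abelian projection, $z\chi_A=0$. This proves (c), and Lemma 2.4 contradicts
(i).

To prove (iii), let $\cA=B^p_u(X)$. For $\psi\in\cA^*$ let $\nu_R(\psi)$ be
the norm of the restriction of $\psi$ to the operators of finite propagation
whose entries vanish at all distances at most $R$. These seminorms decrease,
as $R\to\infty$, to a seminorm $\nu$. We claim that $\nu=0$.

Suppose that $\nu(\psi)>0$, and write $\psi_A(T)=\psi(T\chi_A)$. The family
$\cL=\{A:\nu(\psi_A)>0\}$ satisfies (a) and (b). By Lemma 2.4 it cannot
satisfy (c). So there is a set $A$ with $\nu(\psi_A)=2\delta>0$ and
$\nu(\psi_{A^{(s)}})=0$ for all $s$. The sets $B_s=A\setminus A^{(2s)}$
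decrease with $s$, and $\nu(\psi_{B_s})=2\delta$. We can therefore choose
inductively numbers $1=s_1<s_2<\cdots$ and contractions $T_k$ such that, with
$\chi_k=\chi_{B_{s_k}}$,
\[
T_k=T_k\chi_k,\qquad\psi(T_k)\ge\delta,\qquad
T_k(x,x')=0\ \mbox{ unless }\ s_k<d(x,x')\le s_{k+1}.
\]
Write
\[
T_k=T_k(\chi_k-\chi_{k+1})+T_k\chi_{k+1}.
\]
The first summands occupy disjoint sets of columns. The second summands occupy
disjoint sets of rows. For if row $x$ were nonzero for both $k$ and $l$, with
$k<l$, there would be $b\in A$ and $b'\in B_{s_{l+1}}$ with
\[
d(x,b)\le s_{k+1}\le s_l<d(x,b')\le s_{l+1}.
\]
Then $0<d(b,b')\le2s_{l+1}$, contrary to the definition of $B_{s_{l+1}}$. It
follows that
\[
m\delta\le\|\psi\|\,\|T_1+\dots+T_m\|\le\|\psi\|\,(m^{1/q}+m^{1/p})
\]
for all $m$. This is impossible, and the claim is proved.

By (i), $X$ has asymptotic dimension zero. Let $\Phi_n$ be the block diagonal
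compression for the partition of $X$ into $n$-components. This is a
contraction of $\cA$ into a space of operators of bounded propagation, so by
(\ref{schur}) it factors through $\ell^\infty$. The entries of $T-\Phi_nT$
vanish at distances at most $n$. Hence, for every $\psi\in\cA^*$,
\begin{equation}\label{shrink}
\|\psi-\psi\Phi_n\|\le2\nu_n(\psi)\longrightarrow0.
\end{equation}
Let $u:\cA\to Z$ be bounded, with $Z$ separable. By a theorem of Grothendieck
every operator from $\ell^\infty$ to a separable space is weakly compact
\cite[Chapter VII]{Die}. So $u\Phi_n$ is weakly compact and its adjoint is
weak*-to-weak continuous. Since the ball of $Z^*$ is weak* separable, this
adjoint has separable range. By (\ref{shrink}) the range of $u^*$ lies in the
closed span of these ranges, and (iii) follows.
\end{pf}

\begin{pf}[The proof of Theorem 2.1]
Conditions (i) and (ii) are equivalent by Theorem 2.2 and the equivalence of
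property A with nuclearity. Corollary 1.6 shows that (i) implies (iii), which
implies (iv). Assume (iv). Since $\ZZ$ contains the macro-cube, so does $X$,
by Theorem 2.2.

It remains to prove property A. A {\em ghost} is an element of $\cA=C^*_u(X)$
whose matrix belongs to $c_0(X\times X)$. Roe and Willett \cite{RW} proved
that $X$ has property A if every ghost is compact, and we verify this
condition.

The Fej\'er multipliers $\max\{0,1-|j-k|/n\}$ are contractions on
$C^*_u(\ZZ)$ which converge pointwise to the identity. Each of them factors
through $\ell^\infty$, by (\ref{schur}). Transferring them to $\cA$, we obtain
operators $\Phi_n$ on $\cA$, each factoring through $\ell^\infty$, with
$\|\Phi_n\|\le C$ and $\Phi_nT\to T$ for all $T$. Let $e_{xx'}$ be the matrix
units and put
\[
m_n(x,x')=(\Phi_ne_{xx'})(x,x').
\]
We need three properties of these kernels.

First, if $T$ is finitely supported then $m_n\circ T$ is the mean of
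$U\Phi_n(UTU')U'$ over independent random diagonal sign matrices $U$ and $U'$.
By truncation it follows that $\|m_n\circ T\|\le C\|T\|$ for all bounded $T$.

Secondly, $m_n\to1$ uniformly on each set $\{(x,x'):d(x,x')\le R\}$. To see
this, take any sequence $(x_n,x_n')$ in this set and consider the functionals
\[
\psi_n(T)=(\Phi_nT-T)(x_n,x_n')
\]
on the operators of propagation at most $R$. By (\ref{schur}) we may regard
these as functionals on $\ell^\infty$ of the set in question, and they tend to
zero pointwise. Phillips' lemma \cite[Chapter VII]{Die} then gives
$\sum_{d(x,x')\le R}|\psi_n(e_{xx'})|\to0$. In particular
$m_n(x_n,x'_n)\to1$.

Thirdly, for each $n$ there is a constant $K_n$ such that
\begin{equation}\label{rows}
\sup_x\sum_{x'}|m_n(x,x')|^2\le K_n,\qquad
\sup_{x'}\sum_x|m_n(x,x')|^2\le K_n .
\end{equation}
Indeed, the matrices supported in row $x$ form a contractively complemented
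copy of $\ell^2(X)$ in $\cA$. The compression of $\Phi_n$ to this copy factors
through $\ell^\infty$, with a bound independent of $x$. Every operator from
$\ell^\infty$ to a Hilbert space is $2$-summing, with $2$-summing norm at most
a universal multiple of its norm \cite[Chapter 3]{DJT}. So the compression is
a Hilbert--Schmidt operator, with a bound independent of $x$. Its diagonal is
$m_n(x,\cdot)$. The same argument applies to columns.

By the first two properties, $m_n^2\circ T\to T$ in norm for every $T\in\cA$.
By (\ref{rows}) and the Schur test,
$\|m_n^2\circ S\|\le K_n\sup|S(x,x')|$ for every bounded matrix $S$. If $T$ is
a ghost it follows that $m_n^2\circ T$ is a norm limit of finitely supported
matrices. Hence $T$ is compact.
\end{pf}

\bigskip
\noindent{\bf Remark 2.5.}\ \ Theorem 2.1 determines one isomorphism class. We
have not classified the uniform Roe algebras outside it, namely those of Type
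I and those which are not nuclear. For $p\ne2$ we have shown that
$B^p_u(X)$ can be isomorphic to $B^p_u(\ZZ)$ only if $X$ contains the
macro-cube, but we have not shown that property A is necessary.

\end{document}
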